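\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage[bookmarksnumbered,colorlinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\de}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hor}{\rightsquigarrow}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\UU}{\mathcal{U}}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{defn}[teo]{Definition}
\newtheorem{prop}[teo]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[teo]{Remark}
\theoremstyle{definition}
\newtheorem{example}[teo]{Example}

\title[Convex regions with arbitrary boundary]{Light- and time-convex regions with arbitrary boundary. Applications to causal simplicity and lensing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Omega$ be any open subset of a globally hyperbolic spacetime of dimension $n\geq 3$ or, more generally, an open subset of a stably causal spacetime whose causal diamonds are relatively compact in the latter. We prove that $\Omega$ is causally simple if and only if it is so near each boundary point, if and only if its space of light rays is Hausdorff, if and only if $\partial\Omega$ is light-convex in the sense of support functions. Likewise, time-convexity of $\partial\Omega$ is equivalent to the Avez--Seifert property and to the existence of first-arriving timelike geodesics of any prescribed length. Neither stationarity nor any regularity or causal character of the boundary is assumed. The theorem of Caponio, Germinario and S\'anchez on topological lensing is extended to such regions. Finally, a geodesically complete stationary example shows that the ambient hypothesis cannot be removed, and disproves the conjecture that strongly causal, null pseudoconvex spacetimes are causally simple.
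\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A flash occurs in a region $\Omega$ of spacetime, and an observer waits for it inside the same region. Is there a first signal that reaches the observer without leaving $\Omega$, and is it carried by a light ray? How many further images follow? The same questions can be asked about freely falling particles that decay after a given proper time. One would like to read the answers off the shape of $\partial\Omega$ and the topology of $\Omega$.

Caponio, Germinario and S\'anchez \cite[Theorems 5.3 and 5.7]{CGS} did this for regions $D\times\R$ with $C^2$ boundary in a standard stationary spacetime, using the Finslerian results of \cite{BCGS}. Under a compactness hypothesis, they showed that light-convexity of the boundary is equivalent to causal simplicity, and that time-convexity is equivalent to the existence of first-arriving timelike geodesics of prescribed length. If $D$ is not contractible, they obtained infinitely many connecting geodesics.

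Their lightlike theorem has since been generalized. Herrera and S\'anchez \cite[Theorem 1.2]{HeS} consider globally hyperbolic (Finsler) spacetimes with a \emph{smooth timelike} boundary, and prove that light-convexity, causal simplicity of the interior and Hausdorffness of its space of light rays are equivalent. For an \emph{arbitrary} open subset of a globally hyperbolic spacetime, Hedicke and Suhr \cite{HS} proved one implication: causal simplicity implies Hausdorffness. In strongly causal spacetimes Hausdorffness is the same as null pseudoconvexity \cite{Low}. The converse implication was conjectured for all strongly causal spacetimes in \cite[Section 1]{BILL}; see \cite{HMSSS}, where the variant with \emph{maximal} null pseudoconvexity is disproved.

Here we remove stationarity and every assumption on the regularity and causal character of the boundary, for both lightlike and timelike geodesics. We keep only a compactness hypothesis (H), which is automatic in a globally hyperbolic ambient spacetime and follows from the hypothesis of \cite{CGS}. In particular, the conjecture holds under (H). We then show that it is false in general. Our metrics are smooth and Lorentzian, so the $C^{1,1}$ metrics allowed in \cite{CGS} and the Finslerian cones of \cite{HeS} are not covered.

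In Section \ref{s2}, the Hessian inequality that defines convexity is imposed on test functions touching the boundary from inside. We show that this pointwise condition implies a global \emph{continuity principle}: if a lightlike segment in $\Omega$ is deformed through lightlike segments whose endpoints stay in $\Omega$, then it stays in $\Omega$ (Theorem \ref{cp}). The proof follows the scheme of Bony's maximum principle \cite{Bony}, applied to the contact structure on light rays. This is why $n\geq3$ is needed.

In Section \ref{s3} we prove a deformation lemma for the arrival time. The difficulty is that a limit of causal curves of $\Omega$ may run along the boundary, where there may be no room to shorten it. Lemma \ref{corner} shows that such a limit, unless it is a light ray of $\Omega$, has a short arc with chronologically related ends after which it lies in $\Omega$. Nearby curves can be shortened there.

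Section \ref{s4} contains the main results: the lightlike and timelike characterizations (Theorems \ref{light} and \ref{time}) and the multiplicity of images (Theorems \ref{ls} and \ref{lens}). They are compared with earlier work in the remarks that follow them. Section \ref{s5} gives the counterexample to the conjecture (Theorem \ref{counter}) and examples concerning the other hypotheses.

\section{Convexity of arbitrary regions of a spacetime}\label{s2}

\subsection{Background}
We refer to \cite{BEE} for causality theory. Throughout, $(M,g)$ is a smooth spacetime of dimension $n\geq2$ and signature $(+,\dots,+,-)$. It is stably causal, and we fix a temporal function $t$: a smooth function with timelike gradient that increases towards the future. Let $\Omega\subset M$ be open and nonempty, and put $F=M\setminus\Omega$. Causal vectors and curves are future-pointing. The symbols $\leq$ and $\ll$ refer to $M$, while $J^\pm_\Omega$ and $I^\pm_\Omega$ are computed with curves in $\Omega$. The geodesic with initial velocity $v$ is $\gamma_v$, and $H_\phi$ is the Hessian of $\phi$.

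A \emph{light ray} is a lightlike geodesic segment, up to parametrization, or a constant curve. Any other causal curve can be deformed slightly, with fixed endpoints, to a timelike one. Since $\Omega$ is causal, it is \emph{causally simple} when all the sets $J_\Omega^\pm(p)$ are closed in $\Omega$. It is \emph{null pseudoconvex} if, for each compact $K\subset\Omega$, the light rays of $\Omega$ with endpoints in $K$ lie in one compact subset of $\Omega$.

An open set $U\subset M$ is \emph{simple} if it is causally convex and contained in a convex normal neighborhood. By strong causality, such sets form a basis. The relation $\leq$ is closed on $U\times U$. If $x\leq y$ lie in $U$, there is a unique causal (or constant) geodesic $[x,y]$ from $x$ to $y$. It lies in $U$ and, when parametrized on $[0,1]$, its initial velocity depends continuously on $(x,y)$. If $x\ll y$, it is strictly longer than every other causal curve from $x$ to $y$. Otherwise it is a light ray and is the only such curve; in this case we write $x\hor y$.

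Let $\PP$ be the space of continuous causal curves $c\colon[0,1]\to M$, constants included, parametrized so that $t\circ c$ is affine. It carries the uniform distance of an auxiliary Riemannian metric. The curves contained in a compact set are equi-Lipschitz and form a compact subset of $\PP$. As a curve of $\PP$ is determined by its image, convergence in $\PP$ is the same as Hausdorff convergence of images. Hence restriction and concatenation, always followed by reparametrization, are continuous.

A \emph{worldline} is a smooth timelike curve $\ell\colon I\to\Omega$, parametrized by $t$ on an open interval $I$. The \emph{arrival time} of a causal curve $c$ from $p\in\Omega$ to $\ell$ is $\tau(c)=t(c(1))$. For $L\geq0$, the pair $(p,\ell)$ is \emph{$L$-admissible} if there are causal curves in $\Omega$ from $p$ to $\ell$ of length at least $L$, and the infimum of their arrival times belongs to $I$. For $L=0$ we just say \emph{admissible}.

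Our global hypothesis is the following.
\begin{quote}
(H)\quad For every compact $K\subset\Omega$, the set $J^+_\Omega(K)\cap J^-_\Omega(K)$ has compact closure in $M$.
\end{quote}

\begin{remark}\label{whenH}
Hypothesis (H) holds in each of these cases.

(1) $M$ is globally hyperbolic and $\Omega$ is arbitrary.

(2) $\Omega$ is the interior of a globally hyperbolic spacetime with timelike boundary. Such a spacetime has a temporal function \cite{AFS}, and $M$ is obtained by extending it and the metric to a collar.

(3) $\Omega=D\times\R$ is a standard stationary region, and the closed balls of the symmetrized intrinsic Fermat distance of $\bar D$ are compact, as in \cite{CGS}. Indeed, the Fermat length of the projection of a causal curve is at most its increment of $t$. So the curves with endpoints in $K$ project into one such ball.
\end{remark}

\subsection{Light-convexity and time-convexity}

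\begin{defn}\label{conv}
A \emph{support function} at $z\in\partial\Omega$ is a smooth function $\phi$, defined near $z$, such that $\phi(z)=0$, $g(\nabla\phi,\nabla\phi)>0$ at $z$, and $\{\phi>0\}\subset\Omega$. The boundary $\partial\Omega$ is \emph{light-convex} (resp.\ \emph{time-convex}) if
\[
H_\phi(v,v)\leq0
\]
for every $z\in\partial\Omega$, every support function $\phi$ at $z$ and every lightlike (resp.\ timelike) $v\in\ker\de\phi_z$.
\end{defn}

Both notions are local and invariant under time reversal.

\begin{remark}\label{C2}
Suppose that $\Omega=\{\rho>0\}$ near $z$, with $\rho$ of class $C^2$ and $\de\rho\neq0$. A support function satisfies $\de\phi_z=k\,\de\rho_z$ with $k>0$, and $H_\phi\leq kH_\rho$ on $T_z\partial\Omega$. Conversely, if $\partial\Omega$ is timelike at $z$, then the second order Taylor polynomial of $\rho$ in a chart centered at $z$, minus $\eps|x|^2$, is a support function. Thus Definition \ref{conv} is the usual infinitesimal convexity at the timelike points of a $C^2$ boundary, and it asks nothing at the other points.
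\end{remark}

The failure of convexity is detected by short geodesics.

\begin{lem}\label{fail}
\begin{enumerate}
\item If $\partial\Omega$ is not light-convex, then $\Omega$ is not null pseudoconvex, and there are $p,q\in\Omega$ with $q\in\overline{I^+_\Omega(p)}\setminus J^+_\Omega(p)$.
\item If $\partial\Omega$ is not time-convex, there are $p\in\Omega$ and $q\in I^+_\Omega(p)$ that are joined by no causal geodesic of $\Omega$. The supremum of the lengths of the causal curves from $p$ to $q$ in $\Omega$ is finite and is not attained.
\end{enumerate}
\end{lem}

\begin{proof}
Take $z$, $\phi$ and $v$ violating the definition. As $\ker\de\phi_z$ is timelike, there is a timelike $Z\in T_zM$ with $\de\phi(Z)>0$. Let $v_\delta$ be the parallel transport of $v$ along a curve with initial velocity $Z$, and put $\Gamma(\delta,s)=\gamma_{v_\delta}(s)$. For small $r>0$, the map $\Gamma$ sends $[0,r]\times[-r,r]$ into a simple set, $\partial_\delta\Gamma$ is timelike, $\partial_\delta(\phi\circ\Gamma)>0$, and $\phi(\Gamma(0,s))>0$ for $s\neq0$. Hence $\Gamma(\delta,s)\in\Omega$ for $(\delta,s)\neq(0,0)$. Put $p=\Gamma(0,-r)$ and $q=\Gamma(0,r)$. The segment $[p,q]$ contains $z\notin\Omega$.

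If $v$ is lightlike, then $p\hor q$, so $q\notin J^+_\Omega(p)$. On the other hand, $\Gamma(\delta,r)\in I^+_\Omega(p)$ for $\delta>0$. The rays $\Gamma(\delta,\cdot)$ violate null pseudoconvexity.

If $v$ is timelike, the curves $s\mapsto\Gamma(\delta(r^2-s^2),s)$ join $p$ to $q$ in $\Omega$ and are timelike for small $\delta>0$. Their lengths tend to that of $[p,q]$. Now (2) follows from the uniqueness and strict maximality of $[p,q]$.
\end{proof}

\subsection{The continuity principle}
We use two classical facts about a manifold $\OO$.

\emph{Bony's theorem} \cite[Th\'eor\`eme 2.1]{Bony}. Let $G\subset\OO$ be closed and let $X$ be a smooth vector field. Suppose that $\de\chi(X)=0$ at $v$ whenever $\chi$ is smooth and $\chi|_G$ has a local maximum at $v\in G$. Then every integral curve of $X$ that meets $G$ is contained in $G$.

\emph{The Chow--Rashevskii theorem} \cite[Chapter 2]{Mo}. If a distribution is bracket generating, any two points of a component of $\OO$ are joined by a finite chain of integral curves of its smooth sections.

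\begin{teo}\label{cp}
Let $n\geq3$ and let $\partial\Omega$ be light-convex. Let $\OO$ be the set of lightlike vectors $v$ such that $\gamma_v$ is defined on $[0,1]$ and $\gamma_v(0),\gamma_v(1)\in\Omega$. Then
\[
G=\{v\in\OO:\gamma_v([0,1])\cap F\neq\emptyset\}
\]
is open and closed in $\OO$.
\end{teo}

\begin{proof}
The set $\OO$ is open in the $(2n-1)$-dimensional bundle $\pi\colon\mathcal C\to M$ of lightlike vectors, and $G$ is closed in $\OO$. Consider the nowhere zero one-form $\theta_v=g(v,\de\pi(\cdot))$ on $\mathcal C$. It is invariant under the geodesic flow $\Phi_s$, because $g(\dot\gamma,J)$ is constant when $J$ is the Jacobi field of a variation through lightlike geodesics. Up to sign, $\de\theta$ is the restriction of the symplectic form of $TM\cong T^*M$. As $\dim\ker\theta=2n-2>n$, the subspace $\ker\theta$ is nowhere isotropic. Having corank one, it is therefore bracket generating. By the two theorems above, it suffices to prove:
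\begin{quote}
if $\chi|_G$ has a local maximum at $v_0$, then $\de\chi_{v_0}$ is a multiple of $\theta_{v_0}$.
\end{quote}
Suppose not, and normalize $\chi(v_0)=0$. We construct a support function that violates light-convexity.

\emph{Step 1: a spacelike covector.} Let $s_0\in(0,1)$ be the first parameter with $z=\gamma_{v_0}(s_0)\in F$. Put $w_0=\Phi_{s_0}(v_0)$ and $\hat\chi=\chi\circ\Phi_{-s_0}$. For $w\in\mathcal C$ near $w_0$ and $|s|$ small,
\begin{equation}\label{hat}
\gamma_w(s)\in F\quad\Longrightarrow\quad\hat\chi(w)\leq0 .
\end{equation}
So $w_0$ is a local maximum of $\hat\chi$ on the fiber $\mathcal C_z$, and also on its own orbit under $\Phi$. The first fact gives $\de\hat\chi_{w_0}=\pi^*\xi$ for some $\xi\in T_z^*M$, and the second gives $\xi(w_0)=0$. By our assumption and the invariance of $\theta$, $\xi$ is not a multiple of $g(w_0,\cdot)$. The dual vector $\xi^\sharp$ thus lies in $w_0^\perp\setminus\R w_0$, and is spacelike.

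\emph{Step 2: a function constant along light rays.} Take a hypersurface through $z$ transverse to $w_0$, with coordinates $y$ centered at $z$, and a smooth lightlike field $W(y)$ along it with $W(0)=w_0$. Use $(y,s)\mapsto\gamma_{W(y)}(s)$ as coordinates near a small box $Q=\{|y|\leq r,\ |s|\leq r\}$. Then $V=\partial_s$ is lightlike and geodesic. The function $f(y,s)=\hat\chi(W(y))-|y|^2$ satisfies
\begin{equation}\label{f}
\de f_z=\xi,\qquad \de f(V)=0,\qquad H_f(V,V)=0,\qquad f\leq-|y|^2\ \text{ on }F\cap Q,
\end{equation}
the last inequality by \eqref{hat}.

Near $z$, choose a unit spacelike field $E\perp V$ with $E_z$ parallel to $\xi^\sharp$, and a lightlike field $\bar V\perp E$ with $g(V,\bar V)=-1$. All the vectors $V+aE+\frac12a^2\bar V$ are lightlike. Since $\xi(V)=0$ and $\xi(E)\neq0$, the implicit function theorem gives a neighborhood of $\xi$ in $T^*M$, made of spacelike covectors, in which each $\alpha$ annihilates a lightlike vector $v(\alpha)$ with
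\begin{equation}\label{v}
|v(\alpha)-V|\leq C_0|\alpha(V)|.
\end{equation}
Shrink $r$ so that $\de f$ lies in this open neighborhood at all points of $Q$.

\emph{Step 3: a barrier.} For $\lambda,\eps>0$ put $h=\eps e^{-\lambda s}$ and $\phi=f+h-\eps$, so that $\de\phi(V)=-\lambda h$. By \eqref{f} and \eqref{v}, there is a constant $C$, independent of $\lambda$ and $\eps$, with the following property. For each $\lambda$ and all sufficiently small $\eps$, the vector $v=v(\de\phi)$ is defined on all of $Q$ and
\[
H_f(v,v)\geq-C\lambda h,\qquad \de s(v)\geq\tfrac12,\qquad |H_s(v,v)|\leq C.
\]
Fixing $\lambda>8C$, we obtain on $Q$
\begin{equation}\label{pos}
H_\phi(v,v)=H_f(v,v)+\lambda^2h\,\de s(v)^2-\lambda hH_s(v,v)\geq\lambda h\left(\tfrac\lambda4-2C\right)>0 .
\end{equation}

On $F\cap Q\cap\{s=r\}$ we have $\phi<0$. The compact set $F\cap Q\cap(\{s=-r\}\cup\{|y|=r\})$ misses the axis $y=0$, by the choice of $s_0$. So $f$ is bounded there by a negative constant, and $\phi<0$ there for small $\eps$. Since $\phi(z)=0$, the maximum of $\phi$ on $F\cap Q$ is attained at an interior point $z_1$ of $Q$. Then $z_1\in\partial\Omega$ and $\phi-\phi(z_1)$ is a support function at $z_1$. This and \eqref{pos} contradict light-convexity.
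\end{proof}

\section{Causal curves in a light-convex region}\label{s3}

In this section $n\geq3$, $\partial\Omega$ is light-convex and (H) holds.

\subsection{Limits of causal curves}

\begin{lem}\label{rays}
For compact $K\subset\Omega$, the light rays of $\Omega$ with endpoints in $K$ form a compact subset of $\PP$. In particular, $\Omega$ is null pseudoconvex.
\end{lem}

\begin{proof}
Take such rays $\gamma_{v_k}|_{[0,b_k]}$, with $v_k$ lightlike and $\de t(v_k)=1$. By (H), they lie in a compact subset of $M$. Passing to a subsequence, $v_k\to v$. By strong causality $\gamma_v$ leaves that compact set, so we may also assume that $b_k$ converges to a number $b$ in the domain of $\gamma_v$. The limit $\gamma_v|_{[0,b]}$ has endpoints in $K$. It lies in $\Omega$, trivially if $b=0$ and by Theorem \ref{cp} if $b>0$.
\end{proof}

\begin{lem}\label{corner}
Let $c\in\PP$ have endpoints in $\Omega$ and be the limit of curves $c_k\in\PP$ contained in $\Omega$. Then either $c$ is a light ray contained in $\Omega$, or there are $0\leq a<b\leq1$ and a simple set $U$ such that
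\begin{equation}\label{ab}
c(a),c(b)\in U,\qquad c(a)\ll c(b),\qquad c([b,1])\subset\Omega .
\end{equation}
\end{lem}

\begin{proof}
We may assume that $c$ is not constant. Let $a_0$ be the least number such that $c|_{[a_0,1]}$ is a light ray. If $a_0=1$, take $b=1$ and $a$ close to $1$. So let $a_0<1$, and choose $b_1\in(a_0,1)$ with $c([b_1,1])\subset\Omega$. Put $t_1=t(c(1))$.

\emph{Step 1: good points.} Extend the direction of $c|_{[a_0,b_1]}$ to a continuous field of lightlike directions on an open neighborhood $N\subset\{t<t_1\}$ of that arc. For $x\in N$, let $K_x$ be the open cap of angular radius $r$ around this direction, in the celestial sphere of the observer $-\nabla t$. If $N$ and $r$ are small, each geodesic leaving $x\in N$ with direction in $K_x$ reaches $\{t=t_1\}$ at a point of $\Omega$. By transversality, the resulting segment depends continuously on $x$ and on the direction.

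Call $x\in N\cap\Omega$ \emph{good} if one of these segments from $x$ lies in $\Omega$. By Theorem \ref{cp} and the connectedness of $K_x$, all of them then do, and the good points form an open and closed subset of $N\cap\Omega$. Consequently:
\begin{quote}
$(*)$\quad if $x$ is good, and a lightlike geodesic goes from $x$ to $y\in N$ with initial direction in $K_x$ and final direction in $K_y$, then $y$ belongs to $\Omega$ and is good.
\end{quote}

If $a_0>0$, choose $a_1<a_0$ with $c([a_1,b_1])\subset N$; otherwise put $a_1=0$. The point $c(b_1)$ is good, hence so is $c_k(b_1)$ for large $k$. By connectedness, all the points of $c_k([a_1,b_1])\subset N\cap\Omega$ are good. If $a_0=0$, then $c(0)\in\Omega$ is a limit of good points. So it is good, and $c$ lies in $\Omega$.

\emph{Step 2: the case $a_0>0$.} Let $U$ be a simple neighborhood of $z=c(a_0)$. Choose $b\in(a_0,b_1]$ with $y=c(b)\in U$, and an interior point $m_0$ of the light ray $[z,y]$. Since $n\geq3$, there are arbitrarily short arcs $m_\vartheta$, $0\leq\vartheta\leq1$, in $U\cap N$ that start at $m_0$ and satisfy $m_\vartheta\hor y$ and $m_1\notin[z,y]$. As $[z,y]$ is the only causal curve from $z$ to $y$, we have $z\not\leq m_1$.

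Choose first the arc and then a neighborhood $N_0\subset U\cap N$ of $z$ so small that the following holds for $x\in N_0$. First, $x\not\leq m_1$. Second, whenever $x\hor m_\vartheta$, the segments $[x,m_\vartheta]$ and $[m_\vartheta,y]$ are nonconstant and their directions at the endpoints belong to the corresponding caps.

Take $a\in[a_1,a_0)$ with $c(a)\in N_0$. By the minimality of $a_0$, we have $c(a)\ll m_0$. For large $k$, the point $x=c_k(a)$ is good, lies in $N_0$ and satisfies $x\ll m_0$. At the first $\vartheta$ for which $x\ll m_\vartheta$ fails, we have $x\hor m_\vartheta$. Applying $(*)$ twice, $y$ is good. Hence $c([b,1])\subset\Omega$, and \eqref{ab} holds.
\end{proof}

\subsection{Deformations and the arrival time}
Fix $p\in\Omega$ and a worldline $\ell\colon I\to\Omega$. Let $\Lambda\subset\PP$ be the space of causal curves in $\Omega$ from $p$ to $\ell$. Put $\Lambda^s=\{c\in\Lambda:\tau(c)\leq s\}$, and let $R_s$ be the set of light rays in $\Lambda$ with arrival time $s$. It is compact, by Lemma \ref{rays}.

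\begin{lem}\label{flow}
Let $K\subset M$ be compact and let $J\subset I$ be a compact interval. There are local flows $\psi^+_\sigma$ and $\psi^-_\sigma$, with future and past timelike orbits respectively, and $\kappa>0$, such that for all small $\sigma\geq0$:
$\psi^\pm_\sigma$ maps causal curves in $K$ to causal curves, $\psi_\sigma^\pm(\ell(J))\subset\ell(I)$, and $t\circ\psi^-_\sigma\leq t-\kappa\sigma$ on $K$.
\end{lem}

\begin{proof}
Let $T$ be a timelike field on $M$ that is tangent to $\ell$ over a neighborhood of $J$. Let $\psi^\pm$ be the flow of $Y_\pm=\pm e^{\pm\lambda t}T$. Then
\[
(\mathcal L_{Y_\pm}g)(v,v)=e^{\pm\lambda t}\big(2\lambda\,\de t(v)\,g(T,v)\pm(\mathcal L_Tg)(v,v)\big).
\]
For large $\lambda$, this is negative on the compact set of causal vectors over $K$ with $\de t(v)=1$. So $((\psi_\sigma^\pm)^*g)(v,v)$ decreases in $\sigma$ on an interval independent of $v$. The other assertions are immediate.
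\end{proof}

\begin{prop}\label{deform}
Let $\tau_0\in I$ and let $\UU\subset\Lambda$ be an open set containing $R_{\tau_0}$ (possibly $\UU=\emptyset$, if $R_{\tau_0}=\emptyset$). There are $\eps>0$ and a continuous map $\eta\colon\Lambda\to\Lambda$, homotopic to the identity, such that
\[
\eta(\Lambda^{\tau_0+\eps}\setminus\UU)\subset\Lambda^{\tau_0-\eps}.
\]
\end{prop}

\begin{proof}
Let $\bar\Lambda$ be the closure of $\Lambda$ among the curves of $\PP$ from $p$ to $\ell$. By (H), $\tau\colon\bar\Lambda\to I$ is proper. Fix a compact interval $J\subset I$ with $\tau_0$ in its interior, and put $X=\tau^{-1}(J)\subset\bar\Lambda$. Apply Lemma \ref{flow} to $J$ and a compact set containing all the curves of $X$, and write $\psi=\psi^-$. Choose an open $\UU'\subset\bar\Lambda$ with $\UU'\cap\Lambda=\UU$. The compact set $X_0=\tau^{-1}(\tau_0)\setminus\UU'$ contains no light ray of $\Omega$.

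\emph{Step 1: a local deformation in $M$.} Given $c\in X_0$, take $a$, $b$ and $U$ as in \eqref{ab}. There are a closed ball $B\subset X$ of $\bar\Lambda$ around $c$ and $\sigma_1>0$ such that, for $e\in B$ and $0\leq\sigma\leq\sigma_1$, the point $y_\sigma=\psi_\sigma(e(b))$ satisfies
\[
e(a),y_\sigma\in U,\qquad e(a)\ll y_\sigma,\qquad\psi_\sigma(e([b,1]))\subset\Omega .
\]
Note that $e([a,b])\subset U$, by causal convexity. The relation $e(s)\ll y_\sigma$ fails at $s=b$. At the first $s\in[a,b]$ where it fails, $e(s)\hor y_\sigma$. For any $s\in[a,b]$ with $e(s)\hor y_\sigma$, let $S(e,\sigma)$ be the concatenation of
\[
e|_{[0,s]},\qquad[e(s),y_\sigma],\qquad\psi_\sigma\circ e|_{[b,1]} .
\]
It does not depend on $s$: if $s<s'$ both qualify, then $e|_{[s,s']}$ followed by $[e(s'),y_\sigma]$ must be the unique causal curve $[e(s),y_\sigma]$. Since $\hor$ is closed on $U\times U$, a limit of qualifying parameters qualifies. Hence $S\colon B\times[0,\sigma_1]\to\PP$ is continuous. Moreover, $S(e,\sigma)$ goes from $p$ to $\ell$, and
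\begin{equation}\label{gain}
S(e,0)=e,\qquad\tau(S(e,\sigma))\leq\tau(e)-\kappa\sigma .
\end{equation}

\emph{Step 2: if $e\in\Lambda$, then $S(e,\sigma)\in\Lambda$.} Only the middle segment has to be checked. For $s'\in[s,b]$ we have $e(s')\leq y_0$, while $e(s')\ll y_\sigma$ is false. So the largest $\sigma(s')\in[0,\sigma]$ with $e(s')\leq y_{\sigma(s')}$ satisfies $e(s')\hor y_{\sigma(s')}$. No other number in $[0,\sigma]$ does, because the orbit of $e(b)$ is timelike. Thus $s'\mapsto\sigma(s')$ has closed graph and is continuous, with $\sigma(s)=\sigma$ and $\sigma(b)=0$.

The light rays $[e(s'),y_{\sigma(s')}]$ form a continuous family with endpoints in a compact subset of $\Omega$. The set of $s'$ for which the ray lies in $\Omega$ is open, is closed by Lemma \ref{rays}, and contains $b$, where the ray is constant. Hence it contains $s$.

\emph{Step 3: patching.} Choose finitely many curves $c_1,\dots,c_m\in X_0$, with deformations $S_i$ defined on closed balls of radius $3r_i$, so that the open balls $B(c_i,r_i)$ cover $X_0$. Let $\beta_i\colon\bar\Lambda\to[0,1]$ be continuous, equal to $1$ on $B(c_i,2r_i)$ and supported in $B(c_i,3r_i)$. Define $\eta^i_\sigma\colon\Lambda\to\Lambda$ as $e\mapsto S_i(e,\beta_i(e)\sigma)$ on the latter ball and as the identity elsewhere. By uniform continuity, we can fix $\sigma>0$ so that each $\eta^i_\sigma$ moves every curve by less than $\min_jr_j/m$.

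Put $\eta=\eta^m_\sigma\circ\dots\circ\eta^1_\sigma$ (the identity if $X_0=\emptyset$). Letting $\sigma$ decrease to $0$ gives a homotopy to the identity. No factor increases $\tau$. A curve of $\Lambda\cap B(c_i,r_i)$ is still in $B(c_i,2r_i)$ after the first $i-1$ factors. So, by \eqref{gain}, $\eta$ lowers its arrival time by at least $\kappa\sigma$. Finally, by the compactness of $X$, the balls $B(c_i,r_i)$ cover $\{|\tau-\tau_0|\leq\eps\}\setminus\UU'$ for some $0<\eps<\kappa\sigma/2$.
\end{proof}

\begin{lem}\label{contr}
Each $c\in\Lambda$ has a neighborhood that is contractible in $\Lambda$.
\end{lem}

\begin{proof}
Cover $c$ by simple sets contained in $\Omega$, and put $\tilde c(s)=\psi_\sigma^+(c(s))$ for a small $\sigma>0$. This is a causal curve in $\Omega$ ending on $\ell$. For $e\in\Lambda$ near $c$ and all $s\in[0,1]$, the points $e(s)\ll\tilde c(s)$ lie in one of those simple sets. Concatenate $e|_{[0,s]}$, $[e(s),\tilde c(s)]$ and $\tilde c|_{[s,1]}$. For $s=0$ the result does not depend on $e$. For $s=1$ it is $e$ followed by the chord $[e(1),\tilde c(1)]$ of $\ell$. Sliding the final point of this chord back along $\ell$ to $e(1)$ completes the homotopy.
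\end{proof}

\section{Applications to causal simplicity and topological lensing}\label{s4}

\subsection{Lightlike geodesics}

\begin{teo}\label{light}
Let $\Omega$ be an open subset of a stably causal spacetime of dimension $n\geq3$, and assume {\rm(H)}. The following are equivalent:
\begin{enumerate}
\item $\partial\Omega$ is light-convex.
\item $\Omega$ is causally simple.
\item Each point of $\partial\Omega$ has an open neighborhood $U$ such that $\Omega\cap U$ is causally simple.
\item $\Omega$ is null pseudoconvex; equivalently \cite{Low}, its space of inextendible lightlike geodesics is Hausdorff.
\item For each admissible pair $(p,\ell)$, some light ray of $\Omega$ minimizes the arrival time among the causal curves of $\Omega$ from $p$ to $\ell$.
\item Every covering spacetime of $\Omega$ is causally simple.
\end{enumerate}
\end{teo}

\begin{proof}
Assume (1). Lemma \ref{rays} gives (4). For (5), let $\tau_0=\inf_\Lambda\tau\in I$. If $R_{\tau_0}$ were empty, Proposition \ref{deform} would map the nonempty set $\Lambda^{\tau_0+\eps}$ into the empty set.

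For (6), suppose that $\tilde q\in\overline{J^+(\tilde p)}\setminus J^+(\tilde p)$ in a covering. Take a worldline $\tilde\ell$ through $\tilde q$, and let $p$, $q$, $\ell$ be the projections. The curves whose lift from $\tilde p$ ends on $\tilde\ell$ form an open and closed subset $\Lambda'\subset\Lambda$. The infimum of $\tau$ on $\Lambda'$ is $\tau_0=t(q)$, and it is not attained. Apply Proposition \ref{deform} with $\UU=\Lambda\setminus\Lambda'$. The map $\eta$ preserves $\Lambda'$ and pushes some of its curves below the level $\tau_0$, a contradiction. Causal pasts are closed by time reversal, and the covering is causal because $t$ lifts to it.

Clearly (6) implies (2), and (2) implies (3) with $U=M$. Lemma \ref{fail}(1), which does not use (H), shows that (4) implies (1). Applied to $\Omega\cap U$, it shows that (3) implies (1). Finally, if (1) fails, take $p$ and $q$ as in that lemma and any worldline $\ell$ through $q$. The points of $\ell$ in $J^+_\Omega(p)$ are exactly those after $q$, so (5) fails.
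\end{proof}

\begin{remark}
(1) By Remarks \ref{whenH} and \ref{C2}, for smooth Lorentzian metrics and $n\geq3$ the theorem contains the causal equivalences of \cite[Theorem 5.3]{CGS} and \cite[Theorem 1.2]{HeS}. Those proofs rest on the equivalence between infinitesimal and local convexity of a regular timelike hypersurface, for which see also \cite{HU}.

(2) For globally hyperbolic $M$, the implication (2)$\Rightarrow$(4) is the theorem of \cite{HS}. The Riemannian analogue of its converse, for open subsets of complete manifolds, is proved in \cite{HMSSS}. That proof sweeps out a family of short geodesics, as does Step 2 of Proposition \ref{deform}.

(3) Without (H), causal simplicity does not pass to coverings \cite{MC}.
\end{remark}

\subsection{Timelike geodesics}
As in \cite{CJM,CGS,Mi07}, we add one dimension. Let $\Omega_1=\R\times\Omega$, an open subset of $(\R\times M,\de u^2+g)$, where $t$ is again a temporal function. A causal curve of $\Omega_1$ projects to a causal curve of $\Omega$ whose length is at least the total variation of $u$. Conversely, a causal curve of $\Omega$ of length at least $L$ lifts to one along which $u$ goes from $0$ to $L$. For $L>0$, the light rays from $(0,p)$ to $\{L\}\times\ell$ correspond bijectively to the timelike geodesics of length $L$ from $p$ to $\ell$. The causal curves in a compact subset of $M$ have bounded length, so $\Omega_1$ inherits (H) from $\Omega$.

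\begin{lem}\label{prod}
If $\partial\Omega$ is time-convex, then $\partial\Omega_1$ is light-convex.
\end{lem}

\begin{proof}
Let $\phi$ be a support function at $(u_0,z)$, and let $(a,v)\in\ker\de\phi$ be lightlike. Since $\phi(u,z)\leq0$ for all $u$ near $u_0$, we have $\partial_u\phi(u_0,z)=0$. The vector $v$ is causal, hence nonzero, so there is a function $f$ on $M$ with $f(z)=u_0$ and $\de f(v)=a$. Then $\phi_0(x)=\phi(f(x),x)$ is a support function for $\Omega$ at $z$. Using $\partial_u\phi(u_0,z)=0$, we get $\de\phi_0(v)=0$ and $H_{\phi_0}(v,v)=H_\phi((a,v),(a,v))$. As the hyperplane $\ker\de\phi_0$ is timelike, $v$ is a limit of timelike vectors in it. So $H_{\phi_0}(v,v)\leq0$.
\end{proof}

\begin{teo}\label{time}
Let $\Omega$ be an open subset of a stably causal spacetime of dimension $n\geq2$, and assume {\rm(H)}. The following are equivalent:
\begin{enumerate}
\item $\partial\Omega$ is time-convex.
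\item $\R\times\Omega$ is causally simple.
\item For each $L>0$ and each $L$-admissible pair $(p,\ell)$, some timelike geodesic of $\Omega$ of length $L$ minimizes the arrival time among the causal curves of $\Omega$ of length $L$ from $p$ to $\ell$.
\item (Avez--Seifert property.) If $q\in J^+_\Omega(p)\setminus\{p\}$, some causal geodesic of $\Omega$ maximizes the length among the causal curves of $\Omega$ from $p$ to $q$.
\item If $q\in I^+_\Omega(p)$, some timelike geodesic of $\Omega$ joins $p$ to $q$.
\end{enumerate}
In {\rm(3)}, it is enough to let $\ell$ range over any family of worldlines that covers $\Omega$.
\end{teo}

\begin{proof}
By Lemma \ref{prod} and Theorem \ref{light} applied to $\Omega_1$, (1) implies (2) and (3). Assume (2), and let $d$ be the supremum of the lengths in (4), which is finite by (H). The point $(d,q)$ belongs to the closure of $J^+_{\Omega_1}((0,p))$, hence to this set. It does not belong to the open set $I^+_{\Omega_1}((0,p))$, by the definition of $d$. So a light ray joins $(0,p)$ to $(d,q)$, and its projection proves (4). Clearly (4) implies (5), and (5) implies (1) by Lemma \ref{fail}(2).

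Finally, suppose that (1) fails. Take $p$ and $q$ as in Lemma \ref{fail}(2), let $L$ be the supremum there, and let $\ell$ be any worldline through $q$. Prolonging almost maximizing curves along $\ell$, we get curves of length exactly $L$ whose arrival times tend to $t(q)$. No curve of length at least $L$ arrives at or before $q$, since the supremum is not attained. So $(p,\ell)$ is $L$-admissible and (3) fails.
\end{proof}

\begin{remark}
For a stationary region with $C^2$ boundary, (1) is the convexity of the boundary for the auxiliary Randers metric \cite[Theorem 3.8]{CGS}. Taking the Killing orbits as worldlines, (1)$\Leftrightarrow$(3) becomes \cite[Theorem 5.7(A)]{CGS}. The link between (2) and (4) is due to Minguzzi \cite{Mi07}. Caponio \cite{Ca} obtained connecting causal geodesics when a $C^2$ boundary is convex in \emph{all} directions, and asked whether time-convexity suffices. The theorem answers this for stably causal ambient spacetimes.
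\end{remark}

\subsection{Multiplicity}
Let $N(s)$ be the least number of relatively open subsets that cover $\Lambda^s$ and are contractible in $\Lambda$.

\begin{teo}\label{ls}
Let $n\geq3$, let $\partial\Omega$ be light-convex, and assume {\rm(H)}. For each admissible pair $(p,\ell)$ and each $s\in I$, the number $N(s)$ is finite and $\Lambda^s$ contains at least $N(s)$ light rays. If $N$ is unbounded, there are light rays in $\Lambda$ whose arrival times tend to $\sup I$.
\end{teo}

\begin{proof}
This is the usual Ljusternik--Schnirelmann argument. By Lemma \ref{contr}, the compact set $R_s$ is covered by a finite number $k(s)\leq\#R_s$ of open sets contractible in $\Lambda$. Choose an open $\UU\supset R_s$ whose closure lies in their union, and apply Proposition \ref{deform}. Pulling back a cover of $\Lambda^{s-\eps}$ by $\eta$ gives a cover of $\Lambda^{s+\eps}\setminus\bar\UU$ by relatively open sets contractible in $\Lambda$. Hence, for all small $\eps>0$,
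\[
N(s+\eps)\leq N(s-\eps)+k(s).
\]
The function $N$ is nondecreasing and vanishes below $\inf_\Lambda\tau\in I$. So it is finite, it is locally constant where $R_s=\emptyset$, and it jumps by at most $\#R_s$ across $s$. All the assertions follow.
\end{proof}

To pass from the topology of $\Omega$ to that of $\Lambda$, one must exclude horizons (see Example \ref{horizon}). We use a growth condition of the kind introduced by Uhlenbeck \cite{Uh}.
\begin{quote}
(G)\quad $\Omega$ is diffeomorphic to $D\times\R$, with $D$ connected and $t$ as second coordinate. For each compact $K\subset D$ there is a continuous $\nu_K\colon\R\to(0,\infty)$ with $\int_0^\infty\nu_K=\infty$, such that the vector $(y,1)$ at $(x,t)$ is timelike whenever $x\in K$ and $|y|\leq\nu_K(t)$.
\end{quote}
Here $|\cdot|$ is the norm of any Riemannian metric on $D$. Standard stationary regions satisfy (G) with constant $\nu_K$, and their Killing orbits have infinite length.

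\begin{teo}\label{lens}
Assume {\rm(H)} and {\rm(G)}, and that $\Omega$ is not contractible. Let $p\in\Omega$ and $\ell=\{x_1\}\times\R$.
\begin{itemize}
\item[(A)] If $n\geq3$ and $\partial\Omega$ is light-convex, then $p$ is joined to $\ell$ in $\Omega$ by a sequence of lightlike geodesics with diverging arrival times.
\item[(B)] If $\partial\Omega$ is time-convex and $\ell$ has infinite length towards the future, then for each $L>0$ the same holds for timelike geodesics of length $L$.
\end{itemize}
\end{teo}

\begin{proof}
Write $p=(x_0,t_0)$, and let $P(D)$ be the space of continuous paths in $D$ from $x_0$ to $x_1$. Fadell and Husseini \cite{FH} proved that the loop space of a connected, non-contractible open subset of a Euclidean space contains compact sets of arbitrarily large category. As $D$ is homotopy equivalent to a tubular neighborhood of an embedding, the same is true of $P(D)$.

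Let $A\subset P(D)$ be compact. Interpolation by broken geodesics deforms $A$ into a family of paths $x(s)$ that lie in a compact set $K$ and have speed at most some $C>0$. Solve $\nu_K(t(s))\,t'(s)=C$ with $t(0)=t_0$. By (G), the solution exists on $[0,1]$ and the curves $(x(s),t(s))$ are timelike. This defines a continuous map $j\colon A\to\Lambda^{s_1}$, where $s_1=t(1)$. Its composition with the projection $\Lambda\to P(D)$ differs from the interpolation by a reparametrization, so it is homotopic to the inclusion of $A$. Pulling back covers by $j$, the category of $A$ in $P(D)$ is at most $N(s_1)$. Thus $N$ is unbounded. Since $\tau\geq t_0$, the pair $(p,\ell)$ is admissible, and Theorem \ref{ls} gives (A).

For (B), place the same curves in $\{0\}\times\Omega$. Prolong them along an arc of $\ell$ of length $L$, letting $u$ be the proper time on that arc. By Lemma \ref{prod}, the argument applies to $\Omega_1$, $(0,p)$ and $\{L\}\times\ell$.
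\end{proof}

\begin{remark}
In the stationary case with $C^2$ boundary, these are the multiplicity statements of \cite[Theorems 5.3 and 5.7(B)]{CGS}. Without stationarity, the closest results are due to Giannoni, Masiello and Piccione. They developed a Ljusternik--Schnirelmann theory for light rays in regions with smooth convex boundary \cite{GMP97}. In \cite{GMP02} they proved Morse relations, which we do not address, for nonsmooth regions by a shortening method, a precedent of Proposition \ref{deform}. They assume that $p$ and $\ell$ are nonconjugate, that a suitable timelike field exists, and that every lightlike geodesic in $\bar\Omega$ with endpoints in $\Omega$ lies in $\Omega$. The last condition is global, and it is not necessary for causal simplicity: it fails for the static product over a flat cylinder slit along a generator.
\end{remark}

\section{The role of the hypotheses}\label{s5}

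\subsection{The ambient spacetime}
Conditions (2) and (4) of Theorem \ref{light} are intrinsic to $\Omega$. The conjecture of \cite{BILL} asks whether (4) implies (2) under strong causality alone. It does not, even in the class of spacetimes studied in \cite{CGS}.

\begin{teo}\label{counter}
For each $n\geq3$ there is a geodesically complete, standard stationary metric on $\R^n$ that is null pseudoconvex, and even causally pseudoconvex, but not causally simple.
\end{teo}

Causal pseudoconvexity is defined like null pseudoconvexity, using all causal geodesics. The example is a pp-wave, whose causality is governed by the action of a mechanical system (see \cite{Mi12}). We take a harmonic oscillator with a subquadratic perturbation, of the type familiar from resonance problems \cite{ALP}. The temporal function is modeled on those known for plane waves \cite{HRR}.

\begin{proof}
On $\R^{n-2}\times\R^2$, with coordinates $(x,u,v)$, put
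\[
g=|\de x|^2-2\,\de u\,\de v-2P\,\de u^2,\qquad P=\tfrac12|x|^2-w^{3/4}+2,\qquad w=1+|x|^2 .
\]
The minimum of $P$ is $21/32$, attained at $w=81/16$, and $P\leq w$. So the Killing field $\partial_u$ is timelike, and we declare it future-pointing. For $t=u+\frac12\arctan(v/w)$,
\[
g(\nabla t,\nabla t)=|\nabla_xt|^2-2t_ut_v+2Pt_v^2=\frac{-v^2-w^3+\frac12Pw^2}{(w^2+v^2)^2}<0 .
\]
Hence $t$ is a temporal function, and $g$ is standard stationary in the coordinates $(x,v,t)$. The geodesic equations are
\[
\ddot u=0,\qquad\ddot x=-\dot u^2\,\nabla P,\qquad\dot v+2P\dot u=\mathrm{const}.
\]
They are complete, because $\nabla P$ grows linearly. Timelike curves have $\dot u>0$. A curve parametrized by $u$ is causal exactly when $v'\geq\frac12|x'|^2-P$, and timelike when the inequality is strict. So the increment of $v$ along it is at least the action
\[
\mathcal A(x)=\int\left(\tfrac12|x'|^2-P(x)\right)\de u .
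\]

\emph{The metric is not causally simple.} Let $o$ be the origin and $q_b=(0,b,-4)$. For $b>\pi$ and $x(u)=a\sin(\pi u/b)\,e_1$ on $[0,b]$,
\[
\mathcal A(x)\leq\frac{a^2b}4\left(\frac{\pi^2}{b^2}-1\right)+b\,(1+a^2)^{3/4}\longrightarrow-\infty\qquad(a\to\infty).
\]
Thus $q_b\in I^+(o)$ for all $b>\pi$. If $q_\pi$ were in $J^+(o)$, it would be reached by a timelike curve or by a lightlike geodesic, in either case with $\dot u>0$. Wirtinger's inequality would then give $-4\geq\mathcal A(x)\geq\int_0^\pi(w^{3/4}-2)\,\de u\geq-\pi$, which is false. So $J^+(o)$ is not closed.

\emph{The metric is causally pseudoconvex.} Consider a causal geodesic with endpoints in the box $\{|x|,|u|,|v|\leq R\}$, where $R\geq1$. If $\dot u=0$, it is a segment parallel to $\partial_v$ and stays in the box. Otherwise parametrize it by $u$, on an interval of length $b\leq2R$. Then $x''=-\nabla P$ and $\mathcal A(x)\leq2R$.

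Let $\rho=\max|x|$, and suppose that $\rho\geq2R$. Then $P\leq\rho^2$ along the curve, so $\int|x'|^2\,\de u\leq8R\rho^2$. By the Cauchy--Schwarz inequality, $|x|\geq\rho/2$ on an interval of length at least $1/(32R)$; in particular $b\geq1/(32R)$. The constant energy $\mathcal E=\frac12|x'|^2+P$ satisfies $b\,\mathcal E\leq6R\rho^2$, whence $|x'|\leq20R\rho$. Moreover,
\[
\tfrac12x\cdot\nabla P-P=w^{3/4}-\tfrac34|x|^2w^{-1/4}-2\geq\tfrac14|x|^{3/2}-2 .
\]
Integrating by parts,
\[
2R\geq\mathcal A(x)=\tfrac12\big[x\cdot x'\big]+\int\left(\tfrac12x\cdot\nabla P-P\right)\de u\geq-20R^2\rho+\frac{(\rho/2)^{3/2}}{128R}-4R .
\]
So $\rho$ is bounded in terms of $R$. Then $v'\geq-P$ is bounded below. Since $b\leq2R$ and both end values of $v$ are bounded, $v$ is bounded as well.
\end{proof}

By Theorem \ref{light}, this spacetime has no open conformal embedding in a globally hyperbolic one, although its space of light rays is Hausdorff.

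\begin{example}
The implication (2)$\Rightarrow$(4) also fails without (H), as first shown in \cite{HS}, and so does the multiplicity of images. Let $D$ be a flat cone of total angle $3\pi/2$ without its vertex. Any two points are joined by a minimizing geodesic, so the static product $D\times\R$ is causally simple. It is non-contractible and satisfies (G). However, segments passing close to the vertex violate null pseudoconvexity, and two points at an angle smaller than $\pi/2$ are joined by only one geodesic.
\end{example}

\subsection{Dimension and horizons}

\begin{example}
Theorem \ref{light} is false for $n=2$. In $(\R^2,-\de u\,\de v)$, let $\Omega$ be the complement of $\{u\leq0,\ 0\leq v\leq1\}$. Inside any coordinate square of side less than $1$, two causally related points of $\Omega$ are joined in $\Omega$ by increasing first $u$ and then $v$. So (3) holds. But $(0,2)$ belongs to the closure of $J^+_\Omega((0,-1))$ and not to the set itself, so (2) fails.
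\end{example}

\begin{example}\label{horizon}
The divergence of the integral in (G) cannot be omitted. The region $\Omega=\{|x|>|t|\}$ of Minkowski spacetime, $n\geq3$, is causally convex, hence causally simple. The timelike curves $x=\sqrt{a^2+t^2}\,\omega$, with $a>0$ and $\omega\in S^{n-2}$, split it as $D\times\R$ with $D$ non-contractible. Yet at most one light ray joins an event to a worldline.
\end{example}

\section{Conclusions}

\begin{itemize}
\item Under (H) and for $n\geq3$, causal simplicity is a local property of the boundary. It is expressed by one Hessian inequality, whatever the regularity and causal character of the boundary, and it is equivalent to the Hausdorffness of the space of light rays.
\item The same inequality on timelike directions characterizes the Avez--Seifert property and the existence of first-arriving particles of prescribed lifetime.
\item In non-contractible convex regions, the growth condition (G) can replace stationarity in producing infinitely many images.
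\item Without (H), neither of causal simplicity and null pseudoconvexity implies the other, even among standard stationary spacetimes.
\end{itemize}

\end{document}
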